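\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Prophet Inequalities Between Subadditive and XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online combinatorial auction, buyers with independent random valuations arrive one at a time, and each must be given a bundle on arrival. For XOS buyers the optimal competitive ratio is $1/2$ in a fixed order and $1-1/e$ in a random order. For subadditive buyers both ratios are unattainable, and the best known guarantee is $1/4$ in either model. The $q$-partitioning valuations of Bangachev and Weinberg form a hierarchy between the two classes: $q=2$ gives the subadditive valuations, and $q=m$, the number of items, gives the XOS valuations.

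We show that the optimal ratios converge to their XOS values along this hierarchy, at a speed that does not depend on the number of items or buyers. In particular,
\begin{itemize}
\item in a random order, the optimal competitive ratio for $q$-partitioning buyers is $1-1/e-\Theta(1/\sqrt{\log q})$; and
\item in a fixed order, it is at least $1/2-O(1/\sqrt{\log q})$, and it is below $1/2$ for every $q$.
\end{itemize}
Our algorithm runs in expected polynomial time with demand queries. It therefore also approximates the optimal offline welfare within $1-1/e-O(1/\sqrt{\log q})$.
\end{abstract}

\section{Introduction}

How well a seller can allocate goods online depends on the way buyers value bundles. Two standard assumptions rule out complementarities. A valuation is \emph{subadditive} if no bundle is worth more than the total value of a collection of bundles that covers it. It is \emph{XOS}, or fractionally subadditive, if the same holds for fractional covers. For XOS buyers, it is enough to deliver each desired item with good probability. For subadditive buyers this is not enough, because the value also depends on which items are delivered together.

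\paragraph{Prophet Inequalities for Combinatorial Auctions.}
A prophet inequality compares an online algorithm, which knows the distributions of the valuations, with a prophet who knows their realizations. For one item and a fixed arrival order the optimal ratio is $1/2$ \cite{KS78}. Feldman, Gravin, and Lucier \cite{FGL15} obtain the same ratio for XOS buyers and any number of items. In the \emph{prophet secretary} model of Esfandiari, Hajiaghayi, Liaghat, and Monemizadeh \cite{EHLM15}, the order is uniformly random. Here Ehsani et al.\ \cite{EHKS18} achieve $1-1/e$ for XOS buyers, which is optimal \cite{EH26}.

For subadditive buyers the first constant ratio, $1/6$, is due to Correa and Cristi \cite{CC23}. The best known ratio is $1/4$, by Kroll, MacRury, Reiffenh\"auser, and Sundaram \cite{KMRS26}. The XOS ratios are out of reach. In a fixed order the ratio is below $1/2$ \cite{CZ26,KMRS26}, and Cristi and Zhang \cite{CZ26} announce a bound below $4/9$. Even for i.i.d.\ buyers it is at most $1/2$ \cite{KMRS26}.

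\paragraph{Partitioning Valuations.}
Bangachev and Weinberg \cite{BW23} measure the distance between the two classes by one parameter. A valuation is \emph{$q$-partitioning} if it obeys the fractional covering inequality whenever the cover cuts the bundle into at most $q$ pieces. They give a posted-price mechanism with ratio $\Omega(\log\log q/\log\log m)$ for $m$ items. For fixed $q$ this vanishes as $m$ grows. To our knowledge, no ratio above $1/4$ was known for any fixed $q$, in either arrival model. This leaves a basic question. Does a bounded amount of fractional subadditivity nearly recover the XOS guarantees, and if so, how much is needed?

\subsection{Further Related Work}

\paragraph{Rounding with Scores.}
Feige \cite{F09} rounds the configuration LP offline, with ratio $1/2$ for subadditive buyers and $1-1/e$ for XOS buyers. His subadditive rounding resolves conflicts with an auxiliary random tree. Correa and Cristi \cite{CC23} give each request a random score and compare the real run with one simulated ``mirror'' run. MacRury et al.\ \cite{MNP27} generate such scores recursively, in polynomial time. Kroll et al.\ \cite{KMRS26} sharpen the mirror argument and use capped scores. Our recursive scores follow these works. We combine them with single-item contention resolution rules of Alaei \cite{A14} and of Lee and Singla \cite{LS18}.

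\paragraph{Hard Instances.}
The $1-1/e$ bound for XOS buyers \cite{EH26} uses many partitions of the items, one of which suits all the buyers. A similar construction shows that beating $1-1/e$ offline by a constant needs exponential communication \cite{DNS10}. Our instances have the same skeleton. From \cite{KMRS26} we take the idea of defining a hard valuation as a cheapest cover. Our fixed-order bound is a direct extension of the example in \cite{CZ26}.

\section{Our Contributions}

There is a set $M$ of $m$ items and there are $n$ buyers. All valuations are monotone and vanish on the empty set. For $q\ge2$, a valuation $v$ is \emph{$q$-partitioning} if
\begin{equation}\label{eq:def}
v(S)\le\sum_{I\subseteq[q]}\lambda_I\,v\Big(\bigcup_{k\in I}S_k\Big)
\end{equation}
for every set $S$, every partition $S_1,\dots,S_q$ of $S$ into possibly empty parts, and all weights $\lambda_I\ge0$ with $\sum_{I\ni k}\lambda_I\ge1$ for each $k\in[q]$.

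Buyer $i$ draws a $q$-partitioning valuation $v_i$, independently, from a known distribution with finite support. The buyers arrive either in a fixed known order or in a uniformly random order. When a buyer arrives, the algorithm sees her identity and valuation and irrevocably gives her a set of unsold items. Let $\OPT$ be the expected maximum of $\sum_i v_i(S_i)$ over disjoint bundles. The competitive ratio is the algorithm's expected welfare divided by $\OPT$.

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ such that, for every $q\ge2$, there is an online algorithm for $q$-partitioning buyers with competitive ratio at least
\[
1-\frac1e-\frac{C}{\sqrt{\log q}}\quad\text{in a random order,}\qquad
\frac12-\frac{C}{\sqrt{\log q}}\quad\text{in a fixed order.}
\]
With demand queries and unit-cost real arithmetic, its expected running time is polynomial in $n$, $m$, $\log q$, and the size of the distributions.
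\end{theorem}

The algorithm has the following form. Its ingredients are defined in Sections~\ref{sec:prelim} and~\ref{sec:thresholds}.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Algorithm Leave-One-Out}
\begin{enumerate}
\item Let $K=\lfloor\log_2q\rfloor$. Simulate the bids of all the buyers $K-1$ times. From these simulations compute two thresholds $\tau_j$ and $h_j$ for every item $j$.
\item When buyer $i$ arrives:
\begin{enumerate}
\item draw a tentative bundle $X_i$, an active subset $A_i\subseteq X_i$, a vector $y$ of marks, and a vector $\sigma$ of scores;
\item give her every unsold $j\in A_i$ with $y_j>\tau_j$ or $\sigma_j\ge h_j$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

Inequality~\eqref{eq:def} lets us average over $K$ runs of an algorithm, since $K$ sets cut a bundle into at most $2^K$ pieces. However, it rewards only the coverage of the \emph{worst} item, and when $m$ is large some item is in heavy demand in all $K$ runs. We therefore let each run set its thresholds from the other $K-1$. This bounds the number of runs that sell an item, for every realization. The threshold $\tau_j$ absorbs ordinary fluctuations, of order $1/\sqrt K$. The scores protect a buyer on the rare items where this threshold would cost her more.

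Our second result shows that, in a random order, this loss is necessary.

\begin{theorem}\label{thm:random}
There is an absolute constant $c>0$ such that, for every $q\ge2$, no online algorithm for $q$-partitioning buyers in a random order has competitive ratio above $1-1/e-c/\sqrt{\log q}$.
\end{theorem}

The difficulty is that~\eqref{eq:def} can be applied repeatedly, which produces covers with arbitrarily many pieces. We show that each application carries only $O(\log q)$ bits of information about an item, and that the errors this forces add up over all applications. In a fixed order we prove that some loss is necessary.

\begin{theorem}\label{thm:fixed}
For every $q\ge2$, the optimal competitive ratio for $q$-partitioning buyers in a fixed order is less than $1/2$.
\end{theorem}

\begin{remark}
Applied to deterministic valuations, Theorem~\ref{thm:alg} gives an offline $(1-1/e-O(1/\sqrt{\log q}))$-approximation with demand queries, in place of the $1/2$ inherited from \cite{F09}. Our constants are not optimized, and our guarantees exceed the earlier ones only for large $q$. In particular, they do not improve the ratio for $q=2$. The exact rate of convergence in a fixed order remains open.
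\end{remark}

\section{Preliminaries}\label{sec:prelim}

For a monotone function it suffices to check~\eqref{eq:def} for \emph{exact} covers, those with $\sum_{I\ni k}\lambda_I=1$ for all $k$. Indeed, excess weight can be moved from $I$ to $I\setminus\{k\}$. The class is closed under positive scaling, pointwise maxima, and restrictions $S\mapsto v(S\cap A)$. Our algorithm uses the definition only through the following consequence.

\begin{proposition}\label{prop:cover}
Let $v$ be $q$-partitioning and $2^K\le q$. If every item of $S$ lies in at least $b$ of the sets $T_1,\dots,T_K\subseteq S$, then $\sum_kv(T_k)\ge b\,v(S)$.
\end{proposition}

\begin{proof}
We may assume $S\ne\emptyset$ and $0<b\le K$. Partition $S$ according to membership in $T_1,\dots,T_K$. Regard the empty parts as belonging to every $T_k$, and give each $T_k$ weight $1/b$.
\end{proof}

We need two standard facts from probability.

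\begin{proposition}[Systematic sampling]\label{prop:round}
For $p_1,\dots,p_K\in[0,1]$ there are Bernoulli variables with these means whose sum always differs from $\sum_kp_k$ by at most $1$.
\end{proposition}

\begin{proof}
Place half-open intervals of lengths $p_k$ end to end, and select those that meet a uniformly shifted copy of $\mathbb Z$.
\end{proof}

\begin{proposition}[Li, Long, and Srinivasan \cite{LLS01}; see \cite{HS11} for this form]\label{prop:vc}
There is an absolute constant $C_0$ with the following property. Take a class of events of VC dimension at most $d$, numbers $\alpha,\nu,\rho\in(0,1/2]$, and
\[
K\ge \frac{C_0}{\alpha^2\nu}\Big(d\ln\frac1\nu+\ln\frac1\rho\Big)
\]
independent samples. With probability at least $1-\rho$, the empirical frequency of every event in the class differs from its probability $z$ by at most $\alpha\max(z,\nu)$.
\end{proposition}

\paragraph{Tentative Bundles.}
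Given $v_i$, buyer $i$ draws a bundle $X_i$, independently of the other buyers. Writing $x_{ij}=\Pr[j\in X_i]$, we require
\begin{equation}\label{eq:lp}
\sum_ix_{ij}\le1\quad\text{for all }j,\qquad \sum_i\E[v_i(X_i)]\ge\OPT .
\end{equation}
One choice is her optimal bundle against fresh samples of the other buyers. An optimal solution of the ex-ante configuration LP also satisfies~\eqref{eq:lp}, and it can be computed to any accuracy in polynomial time with demand queries \cite[Fact~2.1]{KMRS26}.

\paragraph{Times and Activation.}
In a fixed order, let buyer $i$ arrive at time $t_i=i/n$. In a random order, the algorithm draws $n$ uniform points of $[0,1]$ and assigns them to the arrivals in increasing order. The times $t_i$ are then independent and uniform. Each $j\in X_i$ joins the \emph{active set} $A_i$ independently with probability $a_{ij}(t_i)$. Following \cite{A14,LS18}, we take
\[
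a_{ij}(t)=\frac1{2-\sum_{i'<i}x_{i'j}}\quad\text{(fixed order)},\qquad
a_{ij}(t)=e^{-x_{ij}t}\quad\text{(random order)}.
\]
Let $p_{ij}(t)$ be the probability that no buyer $i'\ne i$ has $t_{i'}\le t$ and $j\in A_{i'}$. Let $c(t)=1/2$ in a fixed order and $c(t)=e^{-t}$ in a random order.

\begin{proposition}\label{prop:active}
We have $p_{ij}(t)\ge1/3$ for all $t\in[0,1]$, and $a_{ij}(t_i)\,p_{ij}(t_i)\ge c(t_i)$.
\end{proposition}

\begin{proof}
In a fixed order, the probability that none of the first $k$ buyers activates $j$ telescopes to $1-\frac12\sum_{i\le k}x_{ij}$. In a random order, buyer $i'$ activates $j$ by time $t$ with probability $1-e^{-x_{i'j}t}$, so $p_{ij}(t)=\exp(-t\sum_{i'\ne i}x_{i'j})$. Both claims now follow from~\eqref{eq:lp}.
\end{proof}

\section{Two Thresholds Keep Every Item Available}\label{sec:thresholds}

By enlarging $C$ we may assume that $K$ exceeds any given absolute constant. In particular, $K\ge 8^4$.

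A \emph{bid} of buyer $i$ consists of $(t_i,X_i,A_i)$, independent uniform \emph{marks} $y_j\in[0,1]$ for $j\in M$, and an independent vector $\sigma$ of nonnegative integer \emph{scores}. The law of $\sigma$ is the same for all buyers and is specified below. A \emph{row} consists of one independent bid for each buyer. A \emph{panel} consists of $K$ independent rows.

Fix an item $j$. Call a row \emph{$(i,t,\tau)$-blocked} if it has a bid of a buyer other than $i$, with time at most $t$, in which $j$ is active and $y_j>\tau$. Call it \emph{$h$-high} if it has a bid in which $j$ is active and $\sigma_j\ge h$. For a collection $R$ of rows, define two thresholds.
\begin{itemize}
\item $\tau_j(R)$ is the least $\tau\in[0,1]$ such that, for all $i$ and $t$, at most $(1-p_{ij}(t))K+\sqrt K$ rows of $R$ are $(i,t,\tau)$-blocked.
\item $h_j(R)$ is the least integer $h\ge1$ such that at most $\sqrt K$ rows of $R$ are $h$-high.
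\end{itemize}
Adding rows cannot decrease either threshold, and $\tau_j$ does not depend on the scores. A bid \emph{passes} $R$ on $j$ if $j$ is active in it and $y_j>\tau_j(R)$ or $\sigma_j\ge h_j(R)$. Algorithm Leave-One-Out draws $K-1$ rows and sells each item to the first real bid that passes them.

For a panel $P$, let $P_{-k}$ denote $P$ without row $k$. The following lemma holds for every realization of $P$.

\begin{lemma}\label{lem:loo}
Fix $i$ and $t$. Let $F_k$ be the set of items on which no bid in row $k$, of a buyer other than $i$ and with time at most $t$, passes $P_{-k}$. Every item $j$ lies in at least $p_{ij}(t)K-2\sqrt K-2$ of the sets $F_1,\dots,F_K$.
\end{lemma}

\begin{proof}
Let $\tau=\min_k\tau_j(P_{-k})$ and $h=\min_kh_j(P_{-k})$. If $j\notin F_k$, then row $k$ is $(i,t,\tau)$-blocked or $h$-high. The minimum $\tau$ is the threshold of a collection that omits only one row. Hence at most $(1-p_{ij}(t))K+\sqrt K+1$ rows of $P$ are $(i,t,\tau)$-blocked. For the same reason, at most $\sqrt K+1$ rows are $h$-high.
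\end{proof}

Next we show that the first threshold is usually small.

\begin{lemma}\label{lem:tau}
There is an absolute constant $C_1$ such that a random panel satisfies $\E[\tau_j(P)^2]\le C_1/K$ for every $j$.
\end{lemma}

\begin{proof}
Fix $\tau=3s/\sqrt K\le1$ with $s\ge2$. Among the bids of a row in which $j$ is active and $y_j>\tau$, let $\iota$ be the buyer of the earliest, and let $T_1\le T_2$ be the two earliest times (infinite if absent). The row is $(i,t,\tau)$-blocked exactly when $T_2\le t$, or $T_1\le t$ and $\iota\ne i$. As $(i,t)$ varies, these events induce at most $(2k+1)(k+1)$ patterns on $k$ rows. So their VC dimension is at most $6$.

Fix $(i,t)$ and let $z=1-p_{ij}(t)$. Let $\pi_{i'}$ be the probability that $i'$ activates $j$ by time $t$. The probability $z_\tau$ that a row is blocked satisfies
\[
1-z_\tau=\prod_{i'\ne i}(1-\pi_{i'}+\tau\pi_{i'})\ge\prod_{i'\ne i}(1-\pi_{i'})(1+\tau\pi_{i'})\ge(1-z)(1+\tau z).
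\]
Since $1-z\ge1/3$, we get $z_\tau\le(1-\tau/3)z$.

Apply Proposition~\ref{prop:vc} with $\alpha=\tau/3$ and $\nu=1/s$, so that $\alpha\nu=1/\sqrt K$ and $\alpha^2\nu K=s$. Except with probability at most $2s^6e^{-s/C_0}$, the fraction of blocked rows is at most $(1+\alpha)z_\tau+\alpha\nu\le z+1/\sqrt K$ for all $(i,t)$. Thus $\Pr[\tau_j(P)>3s/\sqrt K]\le2s^6e^{-s/C_0}$ for all $s\ge2$. Integrating this tail proves the lemma.
\end{proof}

\paragraph{The Scores.}
Let $\Lambda=2\sqrt{C_1K}$. For a collection $\mathcal Q$ of $K-1$ panels, put
\[
\Sigma_j(\mathcal Q)=
\begin{cases}
0&\text{if }\sum_{P\in\mathcal Q}\tau_j(P)\le\Lambda,\\
\max_{P\in\mathcal Q}h_j(P)&\text{otherwise.}
\end{cases}
\]
The score vector of depth $0$ is zero. A score vector of depth $d+1$ is $\Sigma(\mathcal Q)$, where $\mathcal Q$ consists of fresh panels whose scores have depth $d$. The same $\mathcal Q$ is used for all items. From now on all bids carry scores of depth $D$, the least positive integer with $K^{D/4}\ge1+\log_2m$.

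\begin{lemma}\label{lem:score}
The score vector of a bid has the same law as $\min(D,\Sigma(\mathcal Q))$, taken coordinatewise, where $\mathcal Q$ consists of $K-1$ independent panels with scores of depth $D$. Moreover, $\Pr[h_j(P)>D]\le1/(mK^2)$ for every $j$.
\end{lemma}

\begin{proof}
For $d\ge1$, capping all scores in a panel at $d-1$ replaces $h_j$ by $\min(d,h_j)$ and leaves $\tau_j$ unchanged. By induction, a vector of depth $d+1$ capped at $d$ has the law of a vector of depth $d$. This proves the first claim.

Let $\rho_h=\Pr[\sigma_j\ge h]$ and $\beta_h=\Pr[h_j(P)>h]$. By Lemma~\ref{lem:tau}, the sum in the definition of $\Sigma_j$ has mean at most $\sqrt{C_1K}$ and variance at most $C_1$. Chebyshev's inequality gives $\rho_1\le1/K$. Also $\rho_{h+1}\le K\beta_h$ for $h\ge1$.

By~\eqref{eq:lp}, a row is $h$-high with probability at most $\rho_h$. Let $b=\lceil\sqrt K\rceil$. Using $\rho_h\le1/K$ and $K\ge8^4$,
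\[
K\beta_h\le K\binom Kb\rho_h^b\le K\big(e\sqrt K\rho_h\big)^b\le\rho_h^{\sqrt K/4-1}\le\rho_h^{K^{1/4}} .
\]
Iterating gives $K\beta_D\le K^{-K^{D/4}}\le1/(mK)$.
\end{proof}

\section{The XOS Ratios up to $O(1/\sqrt{\log q})$}\label{sec:main}

\paragraph{Proof of Theorem~\ref{thm:alg}.}
Fix a buyer $i$ and condition on $v_i=v$, $X_i=X$, and $t_i=t$. Form a panel $P$ as follows. Its first row consists of the real bids of the other buyers and a fresh bid for $i$. Its other rows are those simulated by the algorithm. Then $P$ is a random panel, independent of the active set $A$, the marks $y$, and the scores $\sigma$ of the real bid of $i$. Let
\[
W=\{j\in X:\ y_j>\tau_j(P)\text{ or }\sigma_j\ge h_j(P)\}.
\]
The items of $F_1$ are unsold when $i$ arrives, and the thresholds of $P_{-1}$ are at most those of $P$. So she receives all of $A\cap W\cap F_1$. We bound the value of this set in two steps, averaging first over rows and then over panels.

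\begin{lemma}\label{lem:rows}
$\E[v(A\cap W\cap F_1)]\ge(c(t)-3/\sqrt K)\,\E[v(W)]$.
\end{lemma}

\begin{proof}
Permuting the rows does not change $W$, so $\E[v(A\cap W\cap F_k)]$ is the same for all $k$. Condition on $P$, $y$, and $\sigma$. We build coupled copies $A^1,\dots,A^K$ of $A$, independently for each item $j\in X$. On the indices $k$ with $j\in F_k$, we draw the indicators of $j\in A^k$ by Proposition~\ref{prop:round}, with means $a_{ij}(t)$. On the other indices we draw them independently with the same mean. Each $A^k$ has the law of $A$.

By Lemma~\ref{lem:loo} and Proposition~\ref{prop:active}, each $j\in W$ lies in at least
\[
a_{ij}(t)\big(p_{ij}(t)K-2\sqrt K-2\big)-1\ge c(t)K-3\sqrt K
\]
of the sets $A^k\cap W\cap F_k$. Apply Proposition~\ref{prop:cover} and take expectations.
\end{proof}

\begin{lemma}\label{lem:panels}
$\E[v(W)]\ge(1-(\Lambda+3)/K)\,v(X)$.
\end{lemma}

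\begin{proof}
Draw independent panels $P^1,\dots,P^K$. Let $\sigma^k=\min(D,\Sigma(\{P^{k'}:k'\ne k\}))$. Independently for each $j$, use Proposition~\ref{prop:round} to draw bits $b_j^1,\dots,b_j^K$ with means $\tau_j(P^1),\dots,\tau_j(P^K)$. Put
\[
W^k=\{j\in X:\ b_j^k=0\text{ or }\sigma_j^k\ge h_j(P^k)\}.
\]
By Lemma~\ref{lem:score}, each $W^k$ has the law of $W$. By the same lemma, with probability at least $1-1/K$ we have $h_j(P^k)\le D$ for all $j$ and $k$. Assume this event and fix $j\in X$.

If $\sigma_j^k=0$ for some $k$, then $\sum_{k'}\tau_j(P^{k'})\le\Lambda+1$. So $j$ is missing from at most $\Lambda+2$ of the sets. Otherwise $\sigma_j^k=\max_{k'\ne k}h_j(P^{k'})$ for every $k$. Then $j$ can be missing from $W^k$ only if $P^k$ is the unique panel that maximizes $h_j$. In both cases $j$ lies in at least $K-\Lambda-2$ sets. Apply Proposition~\ref{prop:cover} and take expectations.
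\end{proof}

Since $\Lambda=O(\sqrt K)$, the two lemmas show that buyer $i$ has conditional expected value at least $(c(t)-O(1/\sqrt K))\,v(X)$. The time $t_i$ is independent of $(v_i,X_i)$, and $\E[c(t_i)]$ equals $1/2$ in a fixed order and $1-1/e$ in a random order. Summing over the buyers and using~\eqref{eq:lp} gives the stated ratios.

It remains to bound the running time. To compute $\tau_j$, it suffices to test $0$ and the marks in the given rows, at the times in those rows. We generate the recursive scores lazily and store all random choices, so that all items use the same panels. To evaluate $\sigma_j$ for one bid, we draw the fewer than $K^2n$ bids below it without their scores, and recurse only on those in which $j$ is active. By~\eqref{eq:lp}, there are at most $K^2$ of these in expectation. The expected number of bids expanded is therefore at most $\sum_{d<D}K^{2d}\le2(1+\log_2m)^8$. The algorithm makes at most $Knm$ such evaluations. \qed

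\section{Lower Bounds for Partitioning Valuations}\label{sec:lower}

Both bounds use the following market. Each buyer $i\in[n]$ has an independent uniform type $z_i\in[N]$. The items are all maps $\omega:[N]^n\to[n]$. Each profile $\theta\in[N]^n$ partitions the items into the bundles $A_i(\theta)=\{\omega:\omega(\theta)=i\}$. Buyer $i$ may \emph{use} any one profile $\theta$ with $\theta_i=z_i$, and she then values only the items of $A_i(\theta)$.

The prophet lets everyone use $\theta=z$. Under an online algorithm, the profiles used are all distinct with probability at least $1-n^2/N$. This is because each new type is independent of the profiles used earlier.

\subsection{An $\Omega(1/\sqrt{\log q})$ Loss in a Random Order}

We first work in a product space $\Omega=[n]^\Theta$, where $\Theta$ is any finite set and $\mu$ is the uniform measure. A \emph{label} is a pair $\ell=(\theta,a)\in\Theta\times[n]$, and $E_\ell=\{\omega:\omega(\theta)=a\}$. A \emph{history} $H$ is a set of at most $n-1$ labels with distinct coordinates $\theta$. Its \emph{leftover} is
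\[
U_H=\Omega\setminus\bigcup_{\ell\in H}E_\ell,\qquad \mu(U_H)=(1-1/n)^{|H|}\ge1/e .
\]

The next definition describes repeated uses of~\eqref{eq:def}. A \emph{refinement} is a finite rooted tree in which each node carries a nonempty set $S\subseteq\Omega$ and a weight $\lambda_S>0$. We name nodes by their sets. The root has weight $1$. Each internal node $S$ has a partition into $q$ possibly empty parts. It has at most $2^q$ children, each a union of parts, and they satisfy
\begin{equation}\label{eq:exact}
\sum_{S'\text{ child of }S}\lambda_{S'}\one_{S'}=\lambda_S\one_S .
\end{equation}
Set
\[
\gamma=\frac1{400},\qquad \eta=\frac{\gamma}{13\sqrt{\ln(q+1)}},\qquad \delta=\frac{\eta}{2\cdot10^6}.
\]
Our main lemma says that the leaves of a refinement cannot all be close to leftovers of long histories.

\begin{lemma}\label{lem:refine}
Let $n\ge800\cdot2^q$. For every refinement with root $\Omega$ and every assignment of histories $H_T$ to its leaves $T$,
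\[
\sum_T\lambda_T\,\mu(T\triangle U_{H_T})\ge\delta\sum_T\lambda_T\frac{|H_T|}{n}.
\]
\end{lemma}

The idea is to compare an item with a copy that has been given a few more labels. Leftovers sometimes keep the item and discard the copy, but they almost never do the reverse. Equation~\eqref{eq:exact} forces the two outcomes to have equal weight.

\begin{proof}
Choose a leaf $T$ with probability proportional to $\lambda_T$, and consider the path from the root to $T$. Write $H=H_T$ and $U=U_H$. Let $\varepsilon=\E[\mu(T\triangle U)]$ and $L=\E[|H|]/n$. We must show that $\varepsilon\ge\delta L$.

Let $\Pr_S$ denote conditioning on the path visiting $S$. Let $u_S$ be $\lambda_S$ divided by the total weight of the leaves in the subtree of $S$. By~\eqref{eq:exact}, $\Pr_S[\omega\in T]=u_S\one_S(\omega)$, so $u_S\le1$. Hence
\begin{equation}\label{eq:err}
\big|{\Pr}_S[\omega\in U]-u_S\one_S(\omega)\big|\le e_S(\omega):={\Pr}_S[\omega\in T\triangle U].
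\end{equation}
Say that $\omega$ is \emph{spoiled at $S$} if $e_V(\omega)>\gamma$ for $V=S$ or for some ancestor $V$ of $S$. Let $B$ be the set of items spoiled at $T$. For each $\omega$, the values $e_V(\omega)$ along the path form a nonnegative martingale. The maximal inequality gives
\begin{equation}\label{eq:doob}
\E[\mu(B)]\le\varepsilon/\gamma .
\end{equation}

\medskip\noindent\emph{Step 1: most labels are clean.}
For a given path, call $\ell\in H$ \emph{clean} if $\mu(B)\le\gamma$ and $\mu(B\mid E_\ell)\le\gamma$. Let $sn$ be the number of unclean labels. We claim that $s\le4\mu(B)/\gamma^2$. This is clear if $\mu(B)>\gamma$. Otherwise let $Z(\omega)$ count the unclean labels $\ell$ with $\omega\in E_\ell$. For each unclean $\ell$, Markov's inequality gives $\mu(Z>2/\gamma\mid E_\ell)\le\gamma/2$. Therefore
\[
\frac{s\gamma}2\le\sum_{\ell\text{ unclean}}\mu\big(E_\ell\cap B\cap\{Z\le2/\gamma\}\big)\le\frac2\gamma\,\mu(B),
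\]
as claimed. By~\eqref{eq:doob}, the expected number of clean labels is at least $n(L-4\varepsilon/\gamma^3)$.

\medskip\noindent\emph{Step 2: each clean label is visible at one edge.}
Fix a path and a clean label $\ell=(\theta,a)$. For every node $V$ on the path, $e_V$ has mean at most $2\gamma$ under both $\mu$ and $\mu(\cdot\mid E_\ell)$. So~\eqref{eq:err} gives $u_V\ge1/e-2\gamma\ge1/3$.

\emph{Assign} $\ell$ to the first node $S'$ on the path with $\Pr_{S'}[\ell\in H]\ge1/4$. Such a node exists, since the leaf qualifies. For any history, $\mu(U)-\mu(U\mid E_\ell)$ is at least $1/e$ if the history contains $\ell$, and at least $-1/n$ otherwise. Integrating~\eqref{eq:err} and using $u_{S'}\le1$, we obtain
\begin{equation}\label{eq:tilt}
\mu(S')-\mu(S'\mid E_\ell)\ge\frac1{4e}-\frac1n-4\gamma\ge0.08 .
\end{equation}
In particular, $S'$ is not the root. Let $S$ be its parent.

Let $\omega^\ell$ be $\omega$ with coordinate $\theta$ overwritten by $a$. Suppose that $\omega\in S$ and that neither $\omega$ nor $\omega^\ell$ lies in $B$. Then $\omega^\ell\in S$, for otherwise~\eqref{eq:err} would give
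\[
{\Pr}_S[\ell\in H]\ge{\Pr}_S[\omega\in U]-{\Pr}_S[\omega^\ell\in U]\ge u_S-2\gamma>1/4 .
\]
Together with~\eqref{eq:tilt}, this shows that
\begin{equation}\label{eq:sep}
\mu\big\{\omega:\ \omega\in S'\setminus B,\ \ \omega^\ell\in S\setminus(S'\cup B)\big\}\ge0.08-2\gamma .
\end{equation}

\medskip\noindent\emph{Step 3: a node sees few labels.}
For an internal node $S$, let $R$ be the set of labels $\ell$ for which some child $S'$ satisfies both $\Pr_{S'}[\ell\in H]\ge1/4$ and~\eqref{eq:tilt}. Let $R_\theta$ be the labels of $R$ with coordinate $\theta$. A history has at most one label per coordinate, so $|R_\theta|\le4\cdot2^q$.

Let $Y(\omega)\in\{0,\dots,q\}$ name the part of $S$ that contains $\omega$, with $Y=0$ outside $S$. Each child is determined by $Y$. By~\eqref{eq:tilt} and Pinsker's inequality, the mutual information between $Y$ and $\omega(\theta)$ is at least $2(0.08)^2|R_\theta|/n$. The coordinates are independent, so these informations sum to at most $\ln(q+1)$. Thus $|R|/n\le80\ln(q+1)$.

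Draw a random set $\xi\subseteq R$ as follows. Independently for each $\theta$, choose at most one label of $R_\theta$, each with probability $\eta/n$. Let $\omega\sim\mu$, and let $\omega^\xi$ be $\omega$ overwritten by the labels of $\xi$. Each coordinate is overwritten with probability at most
\[
r:=\eta\,2^{q+2}/n\le\eta/200 .
\]
The density of $\omega^\xi$ with respect to $\mu$ is a product $\varphi=\prod_\theta\varphi_\theta$. The factor $\varphi_\theta$ is at most $2$, has mean $1$, and has variance at most $\eta^2|R_\theta|/n$. So every subproduct $\varphi'$ has variance at most $e^{\eta^2|R|/n}-1\le\gamma^2$. It follows that the measure $\varphi'\mu$ is within total variation distance $\gamma/2$ of $\mu$, and that it gives mass at most $\gamma$ to $\{\varphi'>2\}$.

\medskip\noindent\emph{Step 4: a balance equation.}
Call $(\omega,\xi)$ \emph{admissible} at $S$ if $\omega$ and $\omega^\xi$ lie in $S$, neither is spoiled at $S$, and $\varphi(\omega^\xi)\le4$. For a child $S'$ of $S$, define
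\begin{align*}
f^+(S')&=\Pr_{\omega,\xi}[\text{admissible},\ \omega\in S',\ \omega^\xi\notin S'],\\
f^-(S')&=\Pr_{\omega,\xi}[\text{admissible},\ \omega\notin S',\ \omega^\xi\in S'].
\end{align*}
By~\eqref{eq:exact}, the sums of $\lambda_{S'}f^+(S')$ and of $\lambda_{S'}f^-(S')$ over the children of $S$ are equal. Moreover, $\lambda_{S'}$ is proportional to $u_{S'}$ times the probability that the path visits $S'$. Summing over the non-root nodes of the random path, we get
\begin{equation}\label{eq:balance}
\E\sum_{S'}u_{S'}f^+(S')=\E\sum_{S'}u_{S'}f^-(S').
\end{equation}

\medskip\noindent\emph{Step 5: the left side is large.}
Fix a path and a clean label $\ell$ assigned to $S'$, with parent $S$. Then $\ell\in R$. Condition on $\ell\in\xi$ and put $\bar\omega=\omega^{\xi\setminus\{\ell\}}$, so that $\omega^\xi=\bar\omega^\ell$. By Step~3, $\bar\omega$ lies in the set in~\eqref{eq:sep} with probability at least $0.08-3\gamma$. We discard four events, each of probability at most $\gamma$.
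\begin{enumerate}
\item[(i)] $\omega\in B$.
\item[(ii)] $\varphi(\omega^\xi)>4$. This requires the product over the coordinates other than that of $\ell$ to exceed $2$.
\item[(iii)] $\xi$ contains another label assigned to $S'$. This has probability at most $\eta$.
\item[(iv)] $\bar\omega\in S'\setminus B$ and $\omega\notin S'\cup B$. By~\eqref{eq:err}, this implies $\Pr_{S'}[\omega\notin U,\ \bar\omega\in U]\ge1/4$. For any fixed history, the event $\{\omega\notin U,\ \bar\omega\in U\}$ has probability at most $r$. So Markov's inequality bounds the probability of (iv) by $4r$.
\end{enumerate}
What remains has probability at least $0.08-7\gamma\ge0.06$, and it is counted in $f^+(S')$. By (iii), these events are disjoint for different labels assigned to $S'$. So each such label contributes at least $0.06\,\eta/n$ to $f^+(S')$. Since $u_{S'}\ge1/3$, Step~1 shows that the left side of~\eqref{eq:balance} is at least $0.02\,\eta\,(L-4\varepsilon/\gamma^3)$.

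\medskip\noindent\emph{Step 6: the right side is small.}
We split the event in $f^-(S')$ into four cases, and sum each case along the path. Note that the sets $S\setminus S'$ along a path are disjoint.
\begin{enumerate}
\item[(a)] $\omega$ is spoiled at $S'$. It was not spoiled at $S$, and an item becomes spoiled at most once on a path. The total is at most $\mu(B)$.
\item[(b)] $\omega^\xi$ is spoiled at $S'$. Since $\varphi(\omega^\xi)\le4$, the same argument gives a total of at most $4\mu(B)$.
\item[(c)] $u_{S'}<1/4$. Then $e_{S'}$ has mean at least $1/e-1/4$, so $\mu(B)\ge0.1$. Since $\omega\in S\setminus S'$, the total on such a path is at most $1\le10\mu(B)$.
\item[(d)] None of these holds. Then~\eqref{eq:err} gives $u_{S'}\le2\Pr_{S'}[\omega\notin U,\ \omega^\xi\in U]$. This event requires $\xi$ to overwrite a coordinate $\theta$ with $(\theta,\omega(\theta))\in H$. By the tower rule, the expected total, with the factors $u_{S'}$, is at most
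\[
2r\,\E\sum_{S'}\sum_{\ell\in H}\mu\big(E_\ell\cap(S\setminus S')\big)\le2rL\le0.01\,\eta L .
\]
\end{enumerate}
Combining Steps 5 and 6 with~\eqref{eq:doob} and~\eqref{eq:balance} yields
\[
0.02\,\eta\,(L-4\varepsilon/\gamma^3)\le15\varepsilon/\gamma+0.01\,\eta L .
\]
As $\eta\le\gamma$, we get $0.01\,\eta L\le(6000+12800)\,\varepsilon$. Hence $\varepsilon\ge\delta L$.
\end{proof}

We now turn the lemma into a valuation that discounts leftovers.

\begin{lemma}\label{lem:val}
For $n\ge800\cdot2^q$ there is a $q$-partitioning valuation $g$ on $\Omega$ with $g(\Omega)\ge1$ and, for every set $S$ and history $H$,
\[
g(S)\le\mu(S)+\frac16\,\mu(S\triangle U_H)-\frac{\delta|H|}{6n}.
\]
\end{lemma}

\begin{proof}
Let $w(S)$ be the minimum of the right side over $H$. The function $w$ is monotone, and $w(\emptyset)\ge(1/e-\delta)/6>0$. Put $g(\emptyset)=0$. For $S\ne\emptyset$, let $g(S)$ be the infimum of $\sum_T\lambda_Tw(T)$ over refinements with root $S$, where $T$ ranges over the leaves.

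The one-node refinement gives $g\le w$. Intersecting a refinement with a subset of its root and deleting empty nodes shows that $g$ is monotone. Attaching scaled refinements below the nonempty sets of an exact cover proves~\eqref{eq:def}. Finally, a refinement with root $\Omega$ has $\sum_T\lambda_T\mu(T)=1$, so Lemma~\ref{lem:refine} gives $g(\Omega)\ge1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:random}.}
Take the market above with $n\ge800\cdot2^q$, and let $\mu$ now be the uniform measure on all items. Identify $A_i(\theta)$ with the product space on the coordinates other than $\theta$. Let $g_{i,\theta}$ be the valuation of Lemma~\ref{lem:val} on this space. Define
\[
v_i(S)=\frac1n\max_{\theta:\,\theta_i=z_i}g_{i,\theta}\big(S\cap A_i(\theta)\big).
\]
These valuations are $q$-partitioning and at most $2/n$, and $\OPT\ge1$.

Fix an online algorithm. Let $G_k$ be the bundle $A_i(\theta)$ that attains the maximum for the $k$th arrival, with ties broken in a fixed way. Let $S_k$ be the part of $G_k$ that she receives. Put
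\[
Z_k=G_k\setminus\bigcup_{k'<k}G_{k'},\qquad
Q_k=\bigcup_{k'\le k}G_{k'}\setminus\bigcup_{k'\le k}S_{k'},\qquad
\Delta=\sum_k\mu(Z_k\setminus S_k).
\]
The sets $S_k\setminus Z_k$ are disjoint and lie in $\bigcup_k(Z_k\setminus S_k)$. So $\sum_k\mu(S_k\triangle Z_k)\le2\Delta$. When the profiles used are distinct, $Z_k$ is the leftover in $G_k$ of a history of size $k-1$. By Lemma~\ref{lem:val}, the welfare is then at most
\begin{equation}\label{eq:welfare}
1-\Big(1-\frac1n\Big)^n-\mu(Q_n)+\frac\Delta3-\frac{\delta(n-1)}{12n}.
\end{equation}

It remains to show that passing over items does not pay. For any set $Q$ and buyer $i$, the centered conditional expectations of $\one_Q$ given single coordinates are orthogonal. Hence $\sum_\theta(\mu(Q\mid A_i(\theta))-\mu(Q))^2\le n$. Each profile can be used by only one of the $N$ types of buyer $i$, and the type of the $k$th arrival is independent of $Q_{k-1}$. By the Cauchy--Schwarz inequality,
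\[
\E[\mu(Q_{k-1}\mid G_k)]\le\E[\mu(Q_{k-1})]+\sqrt{n/N}.
\]
The set $Q_k$ contains the disjoint sets $Q_{k-1}\setminus G_k$ and $Z_k\setminus S_k$. Thus, as $N\to\infty$,
\[
\E[\mu(Q_k)]\ge(1-1/n)\,\E[\mu(Q_{k-1})]+\E[\mu(Z_k\setminus S_k)]-o(1).
\]
It follows that $\E[\mu(Q_n)]\ge\E[\Delta]/e-o(1)$. By~\eqref{eq:welfare}, the expected welfare is at most
\[
1-(1-1/n)^n-\delta(n-1)/(12n)+o(1),
\]
where the error term does not depend on the algorithm. Choosing $n$ and then $N$ large makes this at most $1-1/e-\delta/13$. Since $\delta=\Omega(1/\sqrt{\log q})$, the theorem follows. \qed

\subsection{No Fixed $q$ Reaches $\frac12$ in a Fixed Order}

\paragraph{Proof of Theorem~\ref{thm:fixed}.}
We follow Cristi and Zhang \cite{CZ26}, who treat $q=2$. Take the market above with $n=q+1$ and the XOS valuations $v_i(S)=\max_{\theta:\theta_i=z_i}|S\cap A_i(\theta)|$. A \emph{block} is the complement of $\bigcup_iA_i(\theta^i)$ for distinct profiles $\theta^1,\dots,\theta^n$. Any $q$ blocks have a common item, because together they forbid at most $q<n$ values at each coordinate.

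Let $g(S)=|S|-1$ if $S$ contains a block, and $g(S)=|S|$ otherwise. This function is monotone and vanishes on the empty set. Consider a partition of a set $S$ into $q$ parts. Some part belongs to every union of parts that contains a block. Otherwise, each part would be avoided by a block inside $S$, and these $q$ blocks would have no common item. So in an exact cover, the sets that contain a block have total weight at most $1$, and there are none if $S$ contains no block. Hence $g$ is $q$-partitioning.

Add a last buyer, whose valuation is $g/\rho$ with probability $\rho$ and zero otherwise. Then $\OPT\ge(1-\rho)m+m-1$. Given the first $n$ allocations, the expected online welfare is at most their value plus $g$ of the remaining items. This is at most $m$. If the profiles used are distinct, it is at most $m-1$: either an item of their block went to a buyer who gains nothing from it, or the whole block remains. As $N\to\infty$ and $\rho m\to0$, the ratio is at most
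\[
\frac{m-1+n^2/N}{2m-1-\rho m}<\frac12 . \tag*{\qed}
\]

\end{document}
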